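\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sim}{\mathcal{S}}
\newcommand{\oT}{\overline{\mathcal{T}}}
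\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\lT}{\vec{\mathcal{T}}}
\newcommand{\lF}{\vec{\mathcal{F}}}

\title{$\tau$-Tilting Theory and Preprojective Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the minimal torsion-free classes that are not functorially finite, which we call preprojective classes. Every $\tau$-tilting infinite algebra has one, and it behaves like the preprojective component of a hereditary algebra. We show that each preprojective class is defined by a stability condition and is either tame or wild. We deduce that an algebra is $\tau$-tilting finite if and only if each of its cosilting modules has only finitely many indecomposable summands. We also obtain, for every algebra, a form of the stable second brick-Brauer--Thrall conjecture in which modules of countable dimension are allowed. The conjecture for finite dimensional modules is not settled here.
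\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field and $A$ is a finite dimensional basic $k$-algebra with $n$ simple modules. We write $\Mod A$ for the category of all right $A$-modules and $\modu A$ for that of the finite dimensional ones.

Slices give good control of an algebra that has a preprojective component. They were used by Happel and Vossieck \cite{HV} to classify the minimal representation-infinite algebras with such a component. Treffinger \cite{T} placed slices inside the $\tau$-tilting theory of Adachi, Iyama and Reiten \cite{AIR}. A general algebra, however, has neither slices nor preprojective components.

Demonet, Iyama and Jasso \cite{DIJ} proved that $A$ is $\tau$-tilting finite exactly when it has finitely many bricks in $\modu A$. Much less is known about $\tau$-tilting infinite algebras. The second brick-Brauer--Thrall conjecture \cite{Mo,STV} predicts that they have infinitely many bricks of one dimension. Its stable form \cite{Pf} asks for these bricks to be stable for a common weight. Demonet \cite{De} asked whether some integral weight must lie outside the $g$-vector fan. When such a weight exists, Asai \cite{As2} found an infinite semibrick, and Mousavand and Paquette \cite{MP} proved the stable conjecture. Schlegel \cite{Sc} proved the second brick-Brauer--Thrall conjecture for algebras with Krull--Gabriel dimension. For an arbitrary $\tau$-tilting infinite algebra, Sentieri \cite{Se} showed that there is an infinite dimensional brick.

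In this paper we find a substitute for the preprojective component that exists over every $\tau$-tilting infinite algebra.

\begin{defi}[Definition \ref{def:prep}]
A torsion-free class in $\modu A$ is \emph{preprojective} if it is not functorially finite, but all torsion-free classes properly contained in it are.
\end{defi}

This is a torsion-theoretic analogue of Ringel's minimal infinite submodule-closed subcategories \cite{R}, to which the idea is due. We denote by $\Sim$ the set of isomorphism classes of simple objects of the exact category $\F$, as in \cite{En}. They are bricks. Our first result is the following.

\begin{theorem}[Proposition \ref{existence}, Theorems \ref{growth} and \ref{weight}]
Every torsion-free class that is not functorially finite contains a preprojective class. If $\F$ is a preprojective class, then:
\begin{enumerate}
\item $\Sim$ is infinite. Each $N\in\Sim$ embeds in all but finitely many $B\in\Sim$, and $\dim\Hom_A(N,B)$ grows linearly with $\dim B$.
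\item $\F$ is the torsion-free class $\F_\theta$ of a weight $\theta$.
\end{enumerate}
\end{theorem}

Next we divide preprojective classes into tame and wild ones (Definition \ref{def:tame}), according to the behaviour of the maps between members of $\Sim$. This leads to the following alternative.

\begin{theorem}[Theorems \ref{tame} and \ref{wild}, Corollary \ref{alternative}]\label{B}
Let $A$ be $\tau$-tilting infinite and let $\F_\theta$ be a preprojective class. Then at least one of the following holds.
\begin{enumerate}
\item There are infinitely many $\theta$-stable modules with the same dimension vector.
\item There are $2^{\aleph_0}$ pairwise Hom-orthogonal bricks of countably infinite dimension with the following property. Each is the union of a chain of finite dimensional submodules on which $\theta$ tends to $0$, and $\theta$ is negative on all its nonzero finite dimensional submodules.
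\end{enumerate}
In both cases these modules give simple objects in the heart of the torsion pair of $\F_\theta$.
\end{theorem}

The last sentence of the theorem has a consequence for cosilting modules, which are the large analogues of support $\tau^{-1}$-tilting modules \cite{ALS,Sc}. A support $\tau^{-1}$-tilting module has at most $n$ non-isomorphic indecomposable summands. We show that this bound extends to the large setting exactly for $\tau$-tilting finite algebras, and that otherwise even finiteness fails.

\begin{theorem}[Theorem \ref{cosilting}]
An algebra is $\tau$-tilting finite if and only if, for each cosilting module $C$, the class $\Prod C$ has only finitely many indecomposable modules up to isomorphism.
\end{theorem}

These results hold for every algebra, but they do not prove the second brick-Brauer--Thrall conjecture. We cannot exclude an algebra for which only the second alternative of Theorem \ref{B} occurs.

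\subsection{Preliminaries}

Modules are finite dimensional unless we say otherwise, and they are counted up to isomorphism. The symbols ${}^\perp\mathcal C$ and $\mathcal C^\perp$ denote the Hom-orthogonal classes of $\mathcal C$ in $\modu A$. The classes $\Fac M$ and $\Sub M$ consist of the quotients and the submodules of finite direct sums of copies of $M$.

\begin{prop}[\cite{AIR}, Proposition 1.1 and Theorem 2.18; \cite{DIJ}, Theorems 3.1 and 3.8]\label{known1}
\hfill
\begin{enumerate}
\item For a torsion pair $(\T,\F)$ in $\modu A$ the following are equivalent: $\T$ is functorially finite; $\F$ is functorially finite; $\T=\Fac M$ for some $M$; $\F=\Sub M'$ for some $M'$.
\item Let $\G$ be a functorially finite torsion-free class. There are at most $n$ functorially finite torsion-free classes properly containing $\G$, called its \emph{upper mutations}, such that every torsion-free class properly containing $\G$ contains one of them.
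\item $A$ is $\tau$-tilting finite if and only if all torsion-free classes are functorially finite.
\end{enumerate}
\end{prop}

A \emph{weight} is a linear form $\theta$ on $K_0(\modu A)\otimes\mathbb R$. The class $\T_\theta$ (respectively $\oT_\theta$) consists of the modules on whose nonzero quotients $\theta$ is positive (respectively nonnegative). The class $\F_\theta$ (respectively $\oF_\theta$) consists of the modules on whose nonzero submodules $\theta$ is negative (respectively nonpositive). Both $(\oT_\theta,\F_\theta)$ and $(\T_\theta,\oF_\theta)$ are torsion pairs \cite{BKT}. The intersection $\W_\theta=\oT_\theta\cap\oF_\theta$ is the abelian category of $\theta$-semistable modules, and its simple objects are the $\theta$-stable modules \cite{K}. A module $X\in\oT_\theta$ with $\theta(X)=0$ is semistable.

\begin{prop}[\cite{BST,Y,As1}; see also \cite{As2}]\label{known2}
\hfill
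\begin{enumerate}
\item Every functorially finite torsion pair equals $(\T_\theta,\F_\theta)$ for some weight $\theta$.
\item If $\F_\theta$ is functorially finite, then $\theta$ lies in the $g$-vector fan and $\T_\theta$ is functorially finite.
\end{enumerate}
\end{prop}

A torsion pair $(\T,\F)$ in $\modu A$ extends to a torsion pair $(\lT,\lF)$ in $\Mod A$ \cite{CB}. The torsion part of a module is the sum of its finite dimensional submodules that lie in $\T$. The class $\lF$ consists of the modules all of whose finite dimensional submodules lie in $\F$. By the \emph{heart} of $(\T,\F)$ we mean the Happel--Reiten--Smal\o{} tilt of $\Mod A$ at $(\lT,\lF)$.

A nonzero module $Y\in\lF$ is \emph{almost torsion} if its proper quotients lie in $\lT$, and $X/Y\in\lF$ whenever $Y\subseteq X\in\lF$. Dually, a nonzero module $P\in\lT$ is \emph{almost torsion-free} if its proper submodules lie in $\lF$, and every epimorphism from a module in $\lT$ onto $P$ has its kernel in $\lT$. We write $\Prod C$ for the class of summands of products of copies of $C$.

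\begin{prop}[\cite{ALS,AHL}]\label{known3}
\hfill
\begin{enumerate}
\item The classes $\lF$ are exactly the classes cogenerated by cosilting modules $C$, and $\lF$ determines $\Prod C$. If $\F$ is functorially finite, then $C$ can be taken to be a support $\tau^{-1}$-tilting module.
\item The heart is a Grothendieck category. Its indecomposable injective objects correspond bijectively to the indecomposable modules in $\Prod C$ together with the indecomposable injective modules $I$ such that $\Hom_A(C,I)=0$.
\item The simple objects of the heart are the almost torsion modules and the shifts of the almost torsion-free modules.
\end{enumerate}
\end{prop}

\section{Preprojective Classes}

\subsection{Definition}

\begin{defi}\label{def:prep}
A \emph{preprojective class} is a minimal element of the set of torsion-free classes in $\modu A$ that are not functorially finite.
\end{defi}

\begin{prop}\label{existence}
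Every torsion-free class that is not functorially finite contains a preprojective class. In particular, $A$ has a preprojective class if and only if it is $\tau$-tilting infinite.
\end{prop}

\begin{proof}
By Zorn's lemma, it suffices to show that the intersection $\G$ of a nonempty chain of such classes is not functorially finite. Suppose that it is. Then every member of the chain contains $\G$ properly, so it contains one of the finitely many upper mutations of $\G$. As the members form a chain, a single upper mutation lies in all of them. This contradicts the definition of $\G$. The last statement follows from Proposition \ref{known1}(3).
\end{proof}

\begin{lem}\label{chain}
Let $\F$ be a preprojective class.
\begin{enumerate}
\item $\F$ is the union of a strictly increasing chain $\F_0\subset\F_1\subset\cdots$ of functorially finite torsion-free classes.
\item A torsion-free class $\G\subsetneq\F$ contains only finitely many torsion-free classes.
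\end{enumerate}
\end{lem}

\begin{proof}
The union of an infinite strictly increasing chain of torsion-free classes is a torsion-free class. It is not of the form $\Sub M$, since $M$ would lie in a member of the chain. So it is not functorially finite.

Starting from $0$ and taking upper mutations inside $\F$, we obtain such a chain. Its union is $\F$ by minimality, which proves (1).

For (2), note that all torsion-free classes inside $\G$ are functorially finite. Hence there is no infinite sequence of upper mutations inside $\G$. By Proposition \ref{known1}(2), every torsion-free class inside $\G$ is therefore reached from $0$ by finitely many upper mutations. Each class has at most $n$ upper mutations, so K\"onig's lemma gives the claim.
\end{proof}

The following example explains the terminology.

\begin{ex}\label{hereditary}
Let $A$ be a connected representation-infinite hereditary algebra with preprojective component $\mathcal P$. Then $\F=\add\mathcal P$ is a torsion-free class. It is not functorially finite, because a preprojective module receives nonzero maps from only finitely many indecomposables.

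If $\G\subsetneq\F$ is a torsion-free class, then ${}^\perp\G$ contains a module $X\in\mathcal P$. Since $X$ maps nontrivially to all but finitely many modules in $\mathcal P$, the class $\G$ has only finitely many indecomposables. Thus $\F$ is preprojective. The classes $\Sub\Sigma$, where $\Sigma$ runs through the complete slices in $\mathcal P$, exhaust $\F$.
\end{ex}

\subsection{The Simple Objects}

From now on $\F$ is a preprojective class and $\T={}^\perp\F$. We let $\Sim$ be the set of nonzero modules in $\F$ all of whose proper quotients lie in $\T$.

\begin{lem}\label{simples}
\hfill
\begin{enumerate}
\item Every module not in $\T$ has a quotient in $\Sim$. Every module in $\F$ has a filtration with factors in $\Sim$.
\item A nonzero map $\varphi\colon N\to X$ with $N\in\Sim$ and $X\in\F$ is injective. If moreover $X\in\Sim$, then the cokernel of $\varphi$ lies in $\T$.
\end{enumerate}
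\end{lem}

\begin{proof}
A module not in $\T$ has nonzero quotients in $\F$, and one of least dimension lies in $\Sim$. The filtration is obtained by induction, as $\F$ is closed under submodules. In (2) the image of $\varphi$ is a nonzero module in $\F$, so it is not a proper quotient of $N$. The cokernel is a proper quotient of $X$.
\end{proof}

\begin{theorem}\label{growth}
The set $\Sim$ is infinite and has finitely many members of each dimension. For each $N\in\Sim$ there is a constant $c$ such that
$$\dim B\le c\cdot\dim\Hom_A(N,B)$$
for all but finitely many $B\in\Sim$.
\end{theorem}

\begin{proof}
If $\Sim$ were finite, it would lie in one of the classes $\F_i$ of Lemma \ref{chain}. Then $\F=\F_i$ by Lemma \ref{simples}(1), which is false.

The torsion-free class generated by $B\in\Sim$ consists of the modules filtered by submodules of $B$. So if $B,B'\in\Sim$ generate the same class, there are nonzero maps between them in both directions. These maps are injective, hence $B\cong B'$.

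Fix $N\in\Sim$ and put $\G=\F\cap N^\perp$. This is a torsion-free class that does not contain $N$. By Lemma \ref{chain}(2) and the previous paragraph, $\Sim\cap\G$ is finite. Thus $N$ embeds in all but finitely many members of $\Sim$. In particular, only finitely many members have the same dimension as $N$.

The class ${}^\perp\G$ is the smallest torsion class containing $\T$ and $N$. It is functorially finite, so it equals $\Fac M$ for some $M$. The module $M$ has a filtration in which each factor lies in $\T$ or is a quotient of $N$. Let $m$ be the length of this filtration. For $B\in\F$, left exactness of $\Hom_A(-,B)$ gives
$$\dim\Hom_A(M,B)\le m\cdot\dim\Hom_A(N,B).$$
If $B\in\Sim\setminus\G$, then $B$ is an extension of a module in $\T$ by $N$. Hence $B\in\Fac M$, and $\dim B\le\dim M\cdot\dim\Hom_A(M,B)$. We may take $c=m\dim M$.
\end{proof}

\subsection{The Weight}

\begin{theorem}\label{weight}
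There is a weight $\theta$ such that $(\T,\F)=(\oT_\theta,\F_\theta)$.
\end{theorem}

\begin{proof}
Let $\Theta$ be the convex cone of the weights that are nonpositive on $\F$ and nonnegative on $\T$. Choose $\theta$ in its relative interior. Then $\F\subseteq\oF_\theta$ and $\T\subseteq\oT_\theta$, whence $\F_\theta\subseteq\F$. Suppose that $\F_\theta\neq\F$. By minimality and Proposition \ref{known2}(2), we can write $\F_\theta=\Sub M'$ and $\T_\theta=\Fac M$.

The two torsion pairs of $\theta$ give the following descriptions.
\begin{itemize}
\item Each module in $\F$ has a submodule in $\F\cap\W_\theta$ with quotient in $\F_\theta$. In particular $\F\cap\W_\theta\ne0$.
\item Each module in $\T$ has a submodule in $\T_\theta$ with quotient in $\T\cap\W_\theta$.
\end{itemize}
Let $V$ be the real span of the classes of the modules in $\F\cap\W_\theta$ and in $\T\cap\W_\theta$. Evaluation at such a module has constant sign on $\Theta$ and vanishes at the relative interior point $\theta$. So every element of $\Theta$ vanishes on $V$.

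Take the chain $\F_i$ of Lemma \ref{chain}, with weights $\theta_i$ as in Proposition \ref{known2}(1). Then $\theta_i$ is nonnegative on $\T$ and negative on the nonzero modules of $\F_i$. For large $i$ the class $\F_i$ contains a nonzero module of $\F\cap\W_\theta$, so $\theta_i|_V\neq0$. After rescaling by positive numbers and passing to a subsequence, the forms $\theta_i|_V$ converge to a nonzero form on $V$. Extend this form to a weight $\eta$. It is nonpositive on $\F\cap\W_\theta$ and nonnegative on $\T\cap\W_\theta$.

The quotients of $M$ and the submodules of $M'$ have only finitely many dimension vectors. So for small $\varepsilon>0$ we have $M\in\T_{\theta+\varepsilon\eta}$ and $M'\in\F_{\theta+\varepsilon\eta}$. Therefore $\theta+\varepsilon\eta$ is nonnegative on $\T_\theta$ and nonpositive on $\F_\theta$. The two descriptions above now show that $\theta+\varepsilon\eta\in\Theta$. But this weight does not vanish on $V$, a contradiction.
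\end{proof}

We call any such $\theta$ a \emph{weight of} $\F$, and we fix one for the next section.

\section{Tame and Wild Preprojective Classes}

Let $N,B\in\Sim$. We say that maps $\varphi_1,\dots,\varphi_r\colon N\to B$ are \emph{independent} if the cokernel of the induced map $N\to B^r$ lies in $\T$. Equivalently, a relation $\sum_i\psi_i\varphi_i=0$ with $\psi_i\colon B\to X$ and $X\in\F$ forces all $\psi_i$ to vanish. By Lemma \ref{simples}(1) it is enough to test $X\in\Sim$. Since images of $B$ are finite dimensional, the condition then also holds for all $X\in\lF$.

\begin{defi}\label{def:tame}
The class $\F$ is \emph{wild} if every $N\in\Sim$ admits two independent maps to some member of $\Sim$. Otherwise it is \emph{tame}.
\end{defi}

\subsection{Tame Classes}

In the tame case we obtain a one-parameter family from a pencil of maps. The key is an Ore condition.

\begin{lem}\label{ore}
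Suppose that $N\in\Sim$ admits no two independent maps to a member of $\Sim$. Let $\alpha\colon N\to B$ and $\beta\colon N\to B'$ be nonzero maps with $B,B'\in\Sim$. Then there are $B''\in\Sim$ and nonzero maps $\gamma\colon B\to B''$ and $\delta\colon B'\to B''$ with $\gamma\alpha=\delta\beta$.
\end{lem}

\begin{proof}
By Theorem \ref{growth} there are embeddings $i\colon B\to D$ and $j\colon B'\to D$ with $D\in\Sim$. The maps $i\alpha$ and $j\beta$ are not independent. So there are $B''\in\Sim$ and $\psi_1,\psi_2\colon D\to B''$, not both zero, with $\psi_1i\alpha=\psi_2j\beta$. Nonzero maps between members of $\Sim$ are injective, so both $\psi_1$ and $\psi_2$ are nonzero. Take $\gamma=\psi_1i$ and $\delta=\psi_2j$.
\end{proof}

\begin{lem}\label{lattice}
If $\F$ is tame, there is a $k[t]$-$A$-bimodule $L$, finitely generated of positive rank over $k[t]$, such that $L\in\lF$ and $L/(t-\lambda)L\in\T$ for all $\lambda\in k$.
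\end{lem}

\begin{proof}
Take $N$ as in Lemma \ref{ore}. By Theorem \ref{growth} there are $B\in\Sim$ and linearly independent maps $\varphi_0,\varphi_1\colon N\to B$. Let $K$ be the cokernel of
$$t\varphi_0-\varphi_1\colon N[t]\longrightarrow B[t].$$
Let $K_m$ be the cokernel of the restriction of this map from polynomials of degree less than $m$ to polynomials of degree at most $m$. Then $K=\varinjlim K_m$. A map $K_m\to X$ is the same as a tuple of maps $\chi_0,\dots,\chi_m\colon B\to X$ with $\chi_{j+1}\varphi_0=\chi_j\varphi_1$ for $j<m$.

We claim that for each $m$ there is such a tuple of nonzero maps into some $B_m\in\Sim$. For $m=0$ take the identity of $B$. Given a tuple for $m$, Lemma \ref{ore} provides nonzero maps $\gamma,\delta$ with $\gamma\chi_m\varphi_1=\delta\varphi_0$. Then $(\gamma\chi_0,\dots,\gamma\chi_m,\delta)$ is a tuple for $m+1$.

The $\lT$-torsion part of $K$ is stable under $t$. Let $L$ be the quotient of $K$ by it. Then $L\in\lF$, and $L$ is finitely generated over $k[t]$.

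Suppose that $L=0$. Then the degree zero map $B\to K$ factors through a finite dimensional module $Z\in\T$. As $B$ and $Z$ are finitely presented, the degree zero map $B\to K_m$ factors through $Z$ for large $m$. Hence $\chi_0\colon B\to B_m$ factors through $Z$ and is zero, a contradiction. Thus $L\neq0$.

For $\lambda\in k$, the module $L/(t-\lambda)L$ is a quotient of the cokernel of the nonzero map $\lambda\varphi_0-\varphi_1\colon N\to B$. So it lies in $\T$ by Lemma \ref{simples}(2).

Finally, suppose that $L$ has rank zero. Then $L$ is finite dimensional. Its generalized $\lambda$-eigenspace for $t$ is filtered by quotients of $L/(t-\lambda)L$. Hence $L\in\T\cap\F=0$, a contradiction.
\end{proof}

\begin{theorem}\label{tame}
If $\F$ is tame, then there are infinitely many $\theta$-stable modules with the same dimension vector.
\end{theorem}

\begin{proof}
Take $L$ as in Lemma \ref{lattice} and put $L_\lambda=L/(t-\lambda)L$. Let $d\neq0$ be the vector of the $k[t]$-ranks of the modules $Le$, where $e$ runs through a complete set of primitive orthogonal idempotents of $A$. For all $\lambda$ in a cofinite subset $U$ of $k$, the map $t-\lambda$ is injective on $L$ and $L_\lambda$ has dimension vector $d$. Since $L_\lambda\in\oT_\theta$, we have $\theta(d)\ge0$.

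Choose a finite dimensional $A$-submodule $X_0$ that generates $L$ over $k[t]$, and put $X_m=X_0+tX_0+\dots+t^mX_0$. For large $m$, the dimension vector of $X_m$ is $md+d_0$ with $d_0$ constant. Every $X_m$ lies in $\F_\theta$, so $\theta(d)\le0$. Thus $\theta(d)=0$, and $L_\lambda$ is semistable for $\lambda\in U$. Choose a stable submodule $P_\lambda$ of $L_\lambda$.

Let $P$ be any stable module. Then $P\in\T$, so $\Hom_A(P,L)=0$. For $\lambda\in U$ we get an exact sequence
$$0\longrightarrow\Hom_A(P,L_\lambda)\longrightarrow\Ext^1_A(P,L)\xrightarrow{\ t-\lambda\ }\Ext^1_A(P,L).$$
The $k[t]$-module $\Ext^1_A(P,L)$ is finitely generated, as one sees from a projective resolution of $P$. Hence $\Hom_A(P,L_\lambda)=0$ for all but finitely many $\lambda$.

It follows that the modules $P_\lambda$ fall into infinitely many isomorphism classes. Their dimension vectors are bounded by $d$, so infinitely many of them share one.
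\end{proof}

\subsection{Wild Classes}

In the wild case the maps in $\Sim$ branch indefinitely. We exploit this with a binary tree, a device familiar from the model theory of modules \cite{Z}. One more lemma is needed to handle the finite dimensional stable modules.

\begin{lem}\label{kill}
Let $N,B\in\Sim$.
\begin{enumerate}
\item If $\varphi_0,\varphi_1\colon N\to B$ are independent, then $\theta(N)\le2\theta(B)<0$.
\item If $\varphi_0,\varphi_1\colon N\to B$ are independent and $u\colon B\to B'$ is nonzero with $B'\in\Sim$, then $u\varphi_0,u\varphi_1$ are independent.
\item For every $\theta$-stable module $P$ there are $B'\in\Sim$ and a nonzero map $u\colon B\to B'$ with $\Ext^1_A(P,u)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $N\to B^2$ is injective, and its cokernel lies in $\oT_\theta$.

(2) A relation $\psi_0u\varphi_0+\psi_1u\varphi_1=0$ with target in $\F$ gives $\psi_0u=\psi_1u=0$. The cokernel of $u$ lies in $\T$, so $\psi_0=\psi_1=0$.

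(3) Take a universal extension $0\to B\to X\to P^e\to0$, so that the map $\Ext^1_A(P,B)\to\Ext^1_A(P,X)$ is zero. We have $\theta(X)=\theta(B)<0$. Hence $X\notin\T$, and $X$ has a quotient $B'\in\Sim$. The composite $u\colon B\to X\to B'$ is nonzero because $\Hom_A(P,B')=0$.
\end{proof}

\begin{theorem}\label{wild}
Suppose that $\F$ is wild and that there are only finitely many $\theta$-stable modules of each dimension. Then there are $2^{\aleph_0}$ non-isomorphic almost torsion modules of countably infinite dimension. Each of them is the union of a chain $N_0\subset N_1\subset\cdots$ of members of $\Sim$ with $\theta(N_m)\to0$.
\end{theorem}

\begin{proof}
List the $\theta$-stable modules as $P_1,P_2,\dots$, where the list may be finite or empty. Using wildness and Lemma \ref{kill}(2),(3), we choose inductively modules $N_m\in\Sim$ and independent maps
$$\varphi^m_0,\varphi^m_1\colon N_m\longrightarrow N_{m+1}$$
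such that $\Ext^1_A(P_j,\varphi^m_e)=0$ for $j\le m$ and $e=0,1$. By Lemma \ref{kill}(1), the negative numbers $\theta(N_m)$ increase strictly to $0$. In particular the dimensions of the $N_m$ increase strictly.

For a sequence $a\in\{0,1\}^{\mathbb N}$, let $Y_a$ be the direct limit of the $N_m$ along the injective maps $\varphi^m_{a_m}$. Then $Y_a\in\lF$, its dimension is countably infinite, and $\Ext^1_A(P_j,Y_a)=0$ for all $j$.

We first show that $Y=Y_a$ is almost torsion. Regard the $N_m$ as submodules of $Y$. A nonzero submodule $Y'$ of $Y$ meets $N_m$ nontrivially for large $m$. So $Y/Y'$ is a union of modules $N_m/(N_m\cap Y')\in\T$, and it lies in $\lT$.

Now let $Y\subseteq X\in\lF$, and suppose that $X/Y$ has a nonzero finite dimensional submodule $Z\in\T$. Choose a finite dimensional submodule $X'$ of $X$ that maps onto $Z$. For large $m$ we have $X'\cap Y\subseteq N_m$, so $(X'+N_m)/N_m\cong Z$. Since $X'+N_m\in\F_\theta$, we obtain
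$$0\le\theta(Z)<-\theta(N_m).$$
Letting $m$ grow gives $\theta(Z)=0$. Thus $Z$ is semistable and contains some $P_j$. As $\Ext^1_A(P_j,Y)=0$, the module $P_j$ embeds in $X$. This is impossible, because $P_j\in\T$. Hence $X/Y\in\lF$, and $Y$ is almost torsion.

It remains to count the isomorphism classes. A word $w\in\{0,1\}^m$ defines a composite $\iota_w\colon N_0\to N_m$. We claim that these $2^m$ maps are independent. This is clear for $m=0$. Consider a relation $\sum_{w,e}\psi_{w,e}\varphi^m_e\iota_w=0$ with target in $\F$. By induction $\sum_e\psi_{w,e}\varphi^m_e=0$ for each $w$, and so all $\psi_{w,e}$ vanish. This proves the claim.

Fix a module $Y=Y_b$. For each $a$ with $Y_a\cong Y$, choose an isomorphism and let $f_a\colon N_0\to Y_a\to Y$ be the composite. Given finitely many distinct such $a$, choose $m$ so that their initial words $w(a)$ of length $m$ are distinct. Then $f_a=g_a\iota_{w(a)}$, where $g_a\colon N_m\to Y$ is injective. By the claim, a relation $\sum_a c_af_a=0$ with $c_a\in k$ forces $c_ag_a=0$, that is, $c_a=0$.

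Therefore the $f_a$ are linearly independent in $\Hom_A(N_0,Y)$, a space of countable dimension. So each isomorphism class contains $Y_a$ for only countably many $a$, and there are $2^{\aleph_0}$ classes.
\end{proof}

\begin{rmk}\label{integral}
If $\F$ is wild, Lemma \ref{k\string ill}(1) shows that $\theta$ takes negative values arbitrarily close to $0$ on $\Sim$. So a preprojective class with an integral weight is tame.
\end{rmk}

The next example shows that both types occur, and that a given weight need not satisfy the first alternative of Theorem \ref{B}.

\begin{ex}
Let $A$ be the path algebra of the quiver with two vertices and $r\ge2$ parallel arrows. Let $\F=\add\mathcal P$ be as in Example \ref{hereditary}.

If $r=2$, the defect is an integral weight of $\F$. So $\F$ is tame, and the stable modules are the simple regular ones.

If $r\ge3$, the dimension vectors in $\mathcal P$ converge to a ray of irrational slope, and dimension vectors of regular modules approach this ray from the other side. Every weight of $\F$ vanishes on this ray. Hence there are no finite dimensional stable modules. By Theorem \ref{tame} the class $\F$ is wild, and Theorem \ref{wild} applies.
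\end{ex}

\section{Preprojective Classes and Cosilting Modules}

In this last section we return to an arbitrary $\tau$-tilting infinite algebra. We first check that stable modules give simple objects of the heart.

\begin{lem}\label{stable}
Every $\theta$-stable module $P$ is almost torsion-free for the torsion pair $(\oT_\theta,\F_\theta)$.
\end{lem}

\begin{proof}
By definition $P\in\oT_\theta$, and its proper submodules lie in $\F_\theta$. Let $X\to P$ be an epimorphism with $X\in\oT_\theta$ and with kernel $K$. For a submodule $K'$ of $K$ we have $\theta(K/K')=\theta(X/K')\ge0$. So $K\in\oT_\theta$.

An infinite dimensional torsion module mapping onto $P$ is the directed union of finite dimensional torsion submodules mapping onto $P$. The kernel is the union of the corresponding kernels, so it is torsion as well.
\end{proof}

\begin{cor}\label{alternative}
Let $\F_\theta$ be a preprojective class. Then there are infinitely many $\theta$-stable modules with the same dimension vector, or there are $2^{\aleph_0}$ pairwise Hom-orthogonal bricks of countable dimension as in Theorem \ref{wild}. In both cases these modules give infinitely many simple objects in the heart.
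\end{cor}

\begin{proof}
If the first alternative fails, then $\F_\theta$ is wild by Theorem \ref{tame}, and Theorem \ref{wild} applies. A nonzero map between almost torsion modules is injective, and its cokernel is both torsion and torsion-free. So it is an isomorphism. Hence the modules of Theorem \ref{wild} are pairwise Hom-orthogonal bricks. The last statement follows from Lemma \ref{stable} and Proposition \ref{known3}(3).
\end{proof}

Together with Proposition \ref{existence} and Theorem \ref{weight}, this proves Theorem \ref{B}.

\begin{rmk}
Stability of a module of dimension vector $d$ depends only on the signs of the weight on the finitely many integral vectors between $0$ and $d$. Any sign pattern realized by a real weight is realized by an integral one. So the first alternative gives the stable second brick-Brauer--Thrall conjecture for $A$. In particular, this conjecture holds for every algebra that has a tame preprojective class.
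\end{rmk}

\begin{theorem}\label{cosilting}
The following are equivalent for an algebra $A$ with $n$ simple modules.
\begin{enumerate}
\item $A$ is $\tau$-tilting finite.
\item For every cosilting module $C$, there are at most $n$ indecomposable modules in $\Prod C$.
\item For every cosilting module $C$, there are finitely many indecomposable modules in $\Prod C$.
\item The heart of every torsion pair in $\modu A$ has finitely many simple objects.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Then all torsion pairs in $\modu A$ are functorially finite. By Proposition \ref{known3}(1), $\Prod C=\Prod C_0$ for a support $\tau^{-1}$-tilting module $C_0$. As $C_0$ is finite dimensional, the indecomposable modules in $\Prod C_0$ are its indecomposable summands, and there are at most $n$ of them. This gives (2), and (2) implies (3).

Assume (3). By Proposition \ref{known3}(2), every heart has finitely many indecomposable injective objects. Non-isomorphic simple objects have non-isomorphic indecomposable injective envelopes, so (4) holds.

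Finally, suppose that $A$ is $\tau$-tilting infinite. By Proposition \ref{existence} and Theorem \ref{weight} it has a preprojective class $\F_\theta$. Corollary \ref{alternative} then shows that (4) fails.
\end{proof}

We close with two questions that we could not answer. By Theorem \ref{tame}, a positive answer to the first would prove the second brick-Brauer--Thrall conjecture.

\begin{question}
Does an algebra with a wild preprojective class have infinitely many finite dimensional bricks of the same dimension?
\end{question}

\begin{question}
Is a torsion pair functorially finite whenever its heart has only finitely many simple objects?
\end{question}

\end{document}
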